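\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Discontinuous transition in explosive percolation via bounded local rewiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study explosive percolation on a random bipartite network of degree three, where links are added at random and nodes near each new link may rewire. In the existing model of this kind, the number of participating nodes diverges at the threshold. We prove that this divergence can be avoided. Under our rule, the mean number of nodes that consult cluster sizes after a link addition is bounded by one constant on both sides of the threshold. Nevertheless, the fraction of nodes in the largest cluster jumps from zero to about $0.114$ at $p_c\approx0.5101$, and we determine both values exactly. A second rule, which does not depend on the system size, also produces a jump with a bounded mean number of participants. Both rules can be carried out with at most one link moved per added link, which is the smallest possible number.
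\end{abstract}

\maketitle

\section{Introduction}

In a discontinuous percolation transition (DPT), the macroscopic cluster holds a positive fraction of the nodes as soon as it appears. Explosive percolation (EP) seeks such a transition in networks that grow one link at a time, with each link selected so as to hold back large clusters~\cite{ADS}. The selection is said to use local information if it involves finitely many link candidates. For uniformly sampled candidates, Riordan and Warnke proved that local information always gives a continuous onset, even if the rule depends on time and on the system size $N$~\cite{RW}. DPTs have instead been obtained by using global information~\cite{PSST,AH} or by discarding unwanted links~\cite{BFW,CD,SASN}.

Cho proposed link rewiring as a way around this restriction~\cite{Cho1,Cho2,Cho3}. In Ref.~\cite{Cho3}, the closest earlier work, each random link addition sets off a wave of nodes that reconnect to their smallest neighboring clusters. Let $m(p)$ be the mean number of these nodes at link occupation fraction $p$. On a Bethe lattice branch, $m$ stays finite up to the threshold, but the spanning cluster holds a vanishing fraction of the nodes. On a random bipartite network the cluster is extensive, but simulations give $m\propto(p_c-p)^{-8/5}$. It was argued there that suppressing an extensive cluster requires a diverging number of nodes.

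In this paper, we prove that a bounded number suffices. We keep the bipartite network and the random link addition, and every rewiring conserves the number of links of the node that performs it, as before. The main change is that the wave starts only when two large clusters meet, and stops at the first nodes able to separate them. This builds up a ``powder keg''~\cite{FL} of large clusters, which unite at a threshold that we compute exactly.

Section~\ref{sec:main} gives the model and the main result. Section~\ref{sec:indep} removes the dependence of the rule on $N$, and Sec.~\ref{sec:single} reduces the number of moved links to one per step. Section~\ref{sec:disc} compares the results with earlier models. Three supporting lemmas are proved in Appendixes A and B.

\section{Explosive percolation in a bipartite network}
\label{sec:main}

\subsection{Model and result}

We use the degree-three network of Refs.~\cite{Cho2,Cho3}. Each partition has $n=N/2$ nodes. We call the nodes of the first partition, which may rewire, \emph{agents}, and those of the second \emph{sites}. Each node has three stubs, and agent stubs are matched to site stubs uniformly at random. The abbreviation whp means with probability tending to one as $N\to\infty$. Double links are absent with probability bounded away from zero, so excluding them does not affect whp statements.

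The size $|X|$ of a cluster $X$ is its number of agents. A cluster of size $s\ge1$ has at most $3s$ sites. The order parameter $G(p)$ is the fraction of all $N$ nodes in the largest cluster.

Before the matching, each site marks one of its stubs. The link at that stub is \emph{spare}, and the agent at its other end is the \emph{owner} of the site. A \emph{switch} is an agent with two occupied links whose third link is spare and ends at an isolated site. The rule has a tolerance $K\ge2$ and a cutoff $M$. A switch that is called upon acts as follows:
\begin{itemize}
\item[(a1)] It removes its two links and reads the cluster sizes of these two neighbors. If either size is below $K$, it restores the links.
\item[(a2)] Otherwise, it links to its two smallest neighboring clusters, namely the isolated site and the smaller of the other two. It is now \emph{parked}, the formerly isolated site is its \emph{host}, and the abandoned link is \emph{dropped}.
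\item[(a3)] If another agent later links to the host, the parked agent \emph{returns}: it moves its link from the host back to the dropped position. It also ceases to be parked if it receives a third link.
\end{itemize}
The move in (a2) is the ascending-order move of Ref.~\cite{Cho3}. Ties are broken by node labels.

All links are initially unoccupied. Each time step $p\to p+1/(3n)$ proceeds as follows:
\begin{itemize}
\item[(b1)] A uniformly random unoccupied link is occupied. If it ends at a host, the agent parked there returns, and $e$ denotes the restored link. Otherwise, $e$ is the chosen link. Let $x$ be the agent and $y$ the site at the ends of $e$, and let $X$ and $Y$ be their clusters at the start of the step.
\item[(b2)] The step ends if $X=Y$, if $\min(|X|,|Y|)<2K$, or if $|X|+|Y|>M$.
\item[(b3)] Two searches spread from $x$ in $X$ and from $y$ in $Y$, taking turns to visit one node. A search crosses a link only if, with that link removed, the node ahead lies in a cluster of size at least $K$. It visits switches but does not continue through them.
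\item[(b4)] When one search finishes, the switches it has visited apply (a1) and (a2) one after another, with $e$ occupied. If at least $2K$ agents of the searched cluster are still connected to $e$, the other search is completed and its switches do the same.
\end{itemize}
Step (b1) can destroy a switch only by linking to an isolated site, and then the step ends at (b2). The switches found in (b3) are therefore always able to act.

We define $m(p)$ as the mean, over the choice in (b1), of the number of participating nodes. These are $x$, $y$, and all visited nodes of either partition. As in Ref.~\cite{Cho3}, a node is counted whether or not its links change. Each participant reads a bounded number of cluster sizes.

Ordinary percolation on this network has a continuous transition at $p=1/2$. For $p>1/2$, its giant cluster holds a fraction $G_0(p)$ of each partition and has $\ell(p)N+o(N)$ links (Appendix A), where
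\begin{equation}
G_0=1-\Big(\frac{1-p}{p}\Big)^3,\quad
\ell=\frac{3p}{2}\Big[1-\Big(\frac{1-p}{p}\Big)^4\Big].
\label{eq:ord}
\end{equation}
Let $p_c\approx0.5101$ and $p_1\approx0.587$ be the roots in $(0,1)$ of
\begin{equation}
4p_c^2\Big[1-\frac{(1-p_c)^3}{3}\Big]=1,\qquad
\frac{4p_1^2(1+2p_1)}{3}=1.
\label{eq:pc}
\end{equation}

\begin{theorem}
\label{th:main}
Let $M=N^{2/3}$, and let $K\to\infty$, however slowly, with $K=o(\log N)$. There is an absolute constant $m_0$ such that the following hold whp for each fixed $p\in(0,1)$.
\begin{itemize}
\item[(i)] If $p<p_c$, then $G(p)=o(1)$.
\item[(ii)] If $p_c<p<p_1$, the largest cluster contains a fraction $G_0(p)+o(1)$ of the agents and never loses them. As $N\to\infty$ and then $p\downarrow p_c$,
\[
G(p)\to\ell(p_c)\approx0.114 .
\]
\item[(iii)] If $p\ne p_c$, then $m(p)\le m_0$.
\end{itemize}
\end{theorem}

\subsection{Coupling to ordinary percolation}

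The only unoccupied link of a parked agent is its dropped link. We record a choice of this link in (b1) as a choice of the link to the host. The recorded choices then form an ordinary bond percolation process, which we call $\omega$. Our configuration is $\omega$ with each dropped link replaced by the link to the corresponding host. Hosts are dead ends, so agents that share a cluster also share a cluster of $\omega$.

Parking divides a cluster into at most two parts, each of size at least $K$. Thus a node other than a host that lies in a cluster of size at least $K$ continues to do so. This applies to both ends of every dropped link, so a smaller cluster touches no dropped link and is a whole cluster of $\omega$. Consequently:
\begin{itemize}
\item[(P)] Every node in a cluster of $\omega$ of size at least $K$ lies in a cluster of size at least $K$.
\end{itemize}
In particular, a site with a link in $\omega$ is never isolated. Hence the switches and the parked agents together are exactly the agents with two links in $\omega$ whose third link is spare and ends at a site isolated in $\omega$.

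We split each such agent of $\omega$ into two copies, one for each link, and call the resulting graph the \emph{frame}. Splitting nodes in this way is a device of Janson~\cite{Janson}. Sites in a common frame cluster lie in a common cluster, and they remain together at all later times. A search from $x$ or $y$ stays in the frame cluster of that node. If $x$ is parked, we mean the copy that carries its retained link.

Let $w(C)$ be the number of links of a frame cluster $C$. We call $C$ \emph{small} if $w(C)\le9N^{2/3}$. By (b2), only small frame clusters are searched. We write $w_x$ for the number of links in the frame cluster of $x$, and $r_x$ for the largest distance from $x$ within it.

\begin{lemma}
\label{lem:frame}
For fixed $p\ne p_c$, the following hold whp.
\begin{itemize}
\item[(i)] The small frame clusters satisfy $\max w=O(\log N)$ and $\sum w^3\le C_pN$. If $p<p_c$, all frame clusters are small, and both bounds hold at all earlier steps.
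\item[(ii)] If $p>p_c$, one frame cluster contains $\Theta(N)$ sites that have exactly one link in $\omega$.
\item[(iii)] Count $\min(r_x,r_y)$ as zero unless both frame clusters are small. Its mean over the choice in (b1) is bounded by a constant independent of $p$.
\end{itemize}
\end{lemma}

The cycle rank of a cluster is its number of links, minus its number of nodes, plus one.

\begin{lemma}
\label{lem:cycle}
Whp, in every configuration of occupied links, the clusters of size at most $N^{2/3}$ have total cycle rank $o(N)$. If $K=o(\log N)$, then whp $o(N)$ nodes lie on cycles of the network that have fewer than $K$ agents.
\end{lemma}

We call a link, and each of its stubs, \emph{free} if it is neither spare nor occupied in $\omega$. The rule never asks where a free link leads. Given the spare links and the history of $\omega$, the free stubs are therefore matched uniformly. Suppose that, using this information, we select $A$ free agent stubs and assign at least $B$ free site stubs to each as targets. Then
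\begin{equation}
\Pr(\text{next link joins one of them to its target})\ge\frac{AB}{9n^2}.
\label{eq:join}
\end{equation}

\begin{lemma}
\label{lem:free}
Fix $p<p_1$. There is $a>0$ such that, for every fixed $\eta\in(0,1]$, the following holds whp at all steps up to $p$. Any union of $c$ clusters that contains at least $\eta n$ agents has at least $a\eta^2n-c$ free agent stubs.
\end{lemma}

Whenever a whp bound is used below to estimate the effect of a single step, the process is understood to be stopped if that bound fails.

\subsection{Suppression below the threshold}
\label{sec:sub}

We prove part (i) by bounding $\Phi=\sum_X|X|^2$. Consider a step with $X\ne Y$ and $|X|+|Y|\le M$. If at most one search is completed, one of the two clusters gains fewer than $2K$ agents from the other. Any other resulting clusters are disjoint parts of the latter.

Now suppose that both searches are completed. When a switch acts, the neighbor from which it was reached is connected through $e$ to at least $2K$ agents. If the switch does not park, fewer than $K$ agents therefore lie behind it. Likewise, fewer than $K$ agents lie behind any link that a search declined to cross. At most $w_x+w_y+2$ nodes are visited, so the cluster containing $e$ ends up with size $O(K(w_x+w_y))$. All other resulting clusters are disjoint parts of $X$ or of $Y$.

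In either case, Lemma~\ref{lem:frame}(i) shows that up to any fixed $p<p_c$,
\begin{equation}
\Delta\Phi\le4K(|X|+|Y|)+\beta,\quad \beta=O(K^2\log^2N).
\end{equation}
A given link becomes $e$ for at most three choices in (b1). A cluster of size $s\ge1$ is thus involved in $O(s)$ of the at least $3n(1-p)$ choices, and the mean of $|X|+|Y|$ is $O(\Phi/n)$. Given the network and the past,
\begin{equation}
\mathbb E[\Phi_{t+1}+n\beta]\le(1+CK/n)(\Phi_t+n\beta),
\end{equation}
where $C$ depends only on $p$.

We stop the process if $\Phi$ exceeds $N^{1.1}$. Until then all sizes are at most $N^{0.55}$, so the cutoff is not reached. Since $\Phi_0=n$, the maximal inequality for nonnegative supermartingales bounds the probability of stopping by $e^{3CK}n(1+\beta)/N^{1.1}$. This tends to zero because $K=o(\log N)$. Hence whp no cluster exceeds size $N^{0.55}$ up to $p$, which proves (i).

\subsection{Jump of the order parameter}
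\label{sec:jump}

We use the sprinkling argument of Erd\H{o}s and R\'enyi~\cite{ER}, in the counting form of Ref.~\cite{RW}. Fix $p_c<p'<p<p_1$ and $\eta>0$. Each site supplied by Lemma~\ref{lem:frame}(ii) at $p'$ has a free stub. Whp, at least $bn$ of these stubs are still free at $p$, for some $b>0$. Let $\Gamma$ be the cluster containing these sites. Since $|\Gamma|>M$, it is never cut.

Let $U$ be the union of the other clusters of size at least $K$. There are at most $n/K=o(N)$ of them. As long as $|U|\ge\eta n$, Lemma~\ref{lem:free} and Eq.~(\ref{eq:join}) show that each step joins one of them to $\Gamma$ with probability at least $ab\eta^2/18$. Each such event adds at least $K$ agents to $\Gamma$, so it can occur only $o(N)$ times. There are $\Theta(N)$ steps between $p'$ and $p$. Therefore whp $|U|<\eta n$ at one of them.

At that step, (P) gives $|\Gamma|\ge[G_0(p')-\eta-o(1)]n$. On the other hand, the agents of $\Gamma$ always lie in the giant cluster of $\omega$. Letting $p'\uparrow p$ and $\eta\downarrow0$, we find that at $p$ the cluster $\Gamma$ contains all but $o(N)$ agents of that giant cluster.

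Every agent has as many links as it has in $\omega$, so $\Gamma$ has $\ell(p)N+o(N)$ links. The total cycle rank is $o(N)$ at any fixed point below $p_c$, by Sec.~\ref{sec:sub} and Lemma~\ref{lem:cycle}. It grows by at most one per step, because only $e$ can close a cycle. Thus
\begin{equation}
\ell(p)-\tfrac32(p-p_c)-o(1)\le G(p)\le\ell(p)+o(1),
\end{equation}
which completes the proof of (ii).

\subsection{Number of participating nodes}
\label{sec:cost}

To prove (iii), we show that almost every search follows at most two paths.

Consider a cluster with size between $2K$ and $N^{2/3}$. A \emph{twig} is a part with fewer than $K$ agents that is cut off by deleting one link. Two twigs cannot cover the cluster, so they are nested or disjoint. Removing all twigs leaves a nonempty connected \emph{backbone}. The size condition in (b3) says exactly that a search never enters a twig from outside.

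The \emph{load} of a backbone node is the number of agents in the node and its attached twigs. All loads together sum to at most $n$. A backbone node with at most one backbone link has load at least $K$, so there are at most $n/K$ such nodes. In any graph, the number of nodes of degree at least three is at most the number of leaves plus twice the cycle rank. By Lemma~\ref{lem:cycle}, at most $n/K+o(N)$ nodes therefore have three backbone links.

We call a frame cluster \emph{exceptional} if it contains a node with three backbone links, if it meets a cycle with fewer than $K$ agents, or if its backbone nodes have total load at least $K$. Each node belongs to at most two frame clusters. The number of exceptional ones is therefore
\begin{equation}
E\le4n/K+o(N).
\label{eq:E}
\end{equation}

Suppose that the frame cluster of $y$ is not exceptional. Its nodes span no occupied cycle: short cycles are excluded, and a cycle with at least $K$ agents would lie in the backbone and carry load at least $K$. Each of its backbone nodes has exactly two backbone links. The search thus follows a single path toward the backbone, and then runs along the backbone in two directions. It visits at most $2r_y+1$ nodes, and it ends in one of two ways.

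If the search meets a switch inside a twig, that switch parks, and fewer than $K$ agents of $Y$ stay connected to $e$. Otherwise, it ends at two switches on the backbone. The first of them parks, because its outer link does not lead into a twig. The second either parks or has fewer than $K$ agents behind it. The visited backbone nodes have total load below $K$, so fewer than $2K$ agents of $Y$ stay connected to $e$. In both cases, the second half of (b4) is not needed.

The same reasoning applies to $x$. Since the searches alternate, at most
\begin{equation}
4\min(r_x,r_y)+3
\label{eq:typ}
\end{equation}
nodes participate when neither frame cluster is exceptional, and at most two switches park.

For the remaining choices we use the bound $w_x+w_y+2$. A frame cluster with $w\ge1$ links is involved in $O(w)$ choices. By Lemma~\ref{lem:frame}(i) and the Cauchy--Schwarz inequality, $O(\sqrt{EN})$ choices start a search in an exceptional cluster. By the same lemma, the sum of $(w_x+w_y+2)^2$ over all choices that start a search is $O(N)$. A second application of Cauchy--Schwarz bounds the exceptional contribution to $m(p)$ by
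\begin{equation}
C'_p\,(E/N)^{1/4}.
\label{eq:exc}
\end{equation}
This vanishes as $N\to\infty$ by Eq.~(\ref{eq:E}). Lemma~\ref{lem:frame}(iii) bounds the mean of (\ref{eq:typ}) independently of $p$. This proves Theorem~\ref{th:main}.

The alternation of the two searches is what makes this bound uniform. Near $p_c$, the tail of a single radius decays as $1/r$, which is not summable, whereas the tail of the smaller of two radii decays as $1/r^2$.

\section{Explosive percolation with a size-independent rule}
\label{sec:indep}

We now remove the cutoff and let the tolerance depend on $p$ in place of $N$. Fix $p_*\in(1/2,p_c)$, set $M=\infty$, and use steps (b1)--(b4) with
\begin{equation}
K(p)=\lceil K_0(p_*-p)^{-2}\rceil\quad\text{for } p<p_*,
\end{equation}
and $K=\infty$ for $p\ge p_*$.

\begin{theorem}
\label{th:indep}
Let $\varepsilon>0$, and let $K_0$ be a sufficiently large constant. For each fixed $p\in(0,1)$, whp $G(p)=o(1)$ if $p<p_*$, and $G(p)\ge G_0(p_*)-\varepsilon$ if $p>p_*$. Moreover, whp $m(p)$ is at most a constant independent of $p$ and $N$, including at $p=p_*$.
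\end{theorem}

The tolerance is bounded up to any fixed $p<p_*$, so Sec.~\ref{sec:sub} gives $G(p)=o(1)$. Lemma~\ref{lem:frame}(i), applied at $p_*$, bounds the mean of $w_x+w_y+2$ at all earlier steps. No searches occur afterward. This bounds $m$.

It remains to prove the jump. Choose $\delta\in(0,p_*-1/2)$ with $G_0(p_*-\delta)\ge G_0(p_*)-\varepsilon/2$, and put
\[
q_j=p_*-2^{-j}\delta,\qquad k_j=4^jK_0 .
\]
From $q_j$ onward we have $K\ge k_{j+1}$, so cuts create only clusters of size at least $k_{j+1}$.

Let $W_0$ be the node set of the giant cluster of $\omega$ at $q_0$. Since $K\ge K_0$ throughout, (P) holds with $K_0$, and these nodes lie in clusters of size at least $k_0$. Whp, at least $bn$ sites of $W_0$ keep a free stub until $p_c$, where $b\in(0,1]$ does not depend on $K_0$. Let $W_{j+1}$ consist of the nodes of $W_j$ that lie in clusters of size at least $k_{j+1}$ at $q_{j+1}$. Take $a$ from Lemma~\ref{lem:free} at $p_c$, and define
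\begin{equation}
\eta_j^2=\frac{72\cdot2^j}{ab\,\delta\,k_j}.
\end{equation}
Then $\sum_j\eta_j=O(K_0^{-1/2})$, and we choose $K_0$ so that $4\sum_j\eta_j\le\min(b,\varepsilon)/2$.

We show by induction that whp $W_j\setminus W_{j+1}$ has at most $4\eta_jn$ nodes. By the induction hypothesis, at least $bn/2$ sites of $W_j$ have a free stub. Between $q_j$ and $q_{j+1}$, let $U$ be the union of the clusters that meet $W_j$ and have size below $k_{j+1}$. Their number is at most $n/k_j$ and never increases. It decreases whenever one of them is linked to a site of $W_j$ outside itself.

While $|U|\ge\eta_jn$, Eq.~(\ref{eq:join}) applies with $A\ge a\eta_j^2n/2$ and $B\ge bn/3$. A decrease thus has probability at least $ab\eta_j^2/54$ per step. Over the $3n\delta2^{-j-1}$ steps of this interval, these probabilities sum to $2n/k_j$, twice the number of decreases available. Hence whp $|U|<\eta_jn$ at some step. At that step $U$ has at most $4\eta_jn$ nodes, and all other nodes of $W_j$ will belong to $W_{j+1}$. This completes the induction.

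Finally, fix $p\in(p_*,p_c)$, put $\eta=\varepsilon/16$, and take a large constant $J$. At $p_*$, at most $n/k_J$ clusters meet $W_J$, and no cuts occur afterward. We use the sites of $W_J$ that have a free stub as targets. At each step, set aside the cluster with the most targets, and let $U$ be the union of the other clusters that meet $W_J$. Each of these holds at most half of the targets.

While $|U|\ge\eta n$, two clusters meeting $W_J$ merge with probability at least $ab\eta^2/72$ per step. For large $J$, the sum of these probabilities between $p_*$ and $p$ exceeds $2n/k_J$. So whp one cluster comes to contain all but $4\eta n$ nodes of $W_J$, and it keeps them. Adding up the losses gives $G\ge G_0(p_*)-\varepsilon$ from $p$ onward, which proves Theorem~\ref{th:indep}.

\section{Explosive percolation with a single rewiring}
\label{sec:single}

A step of either rule may move several links, but these moves can be spread over time. We carry out a return at once and place each prescribed parking in a queue. In every step without a return, the oldest parking in the queue is carried out. All decisions are made as if the queued moves had already taken place. A queued parking is canceled if the agent would meanwhile have ceased to be parked.

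\begin{theorem}
\label{th:single}
With this scheduling, at most one link is moved in every step, and Theorems~\ref{th:main} and~\ref{th:indep} remain valid.
\end{theorem}

The first claim holds by construction, and $m$ increases by at most one. We couple the delayed and undelayed processes through $\omega$. Agents connected in the undelayed process are connected in the delayed one, and agents connected in the delayed process are connected in $\omega$. It therefore suffices to show that all clusters have size at most $N^{2/3}$ below the threshold. The count of links and cycles in Sec.~\ref{sec:jump} then applies unchanged.

Let $D_t$ be the number of moves prescribed at step $t$. Below the threshold, $D_t=O(\log N)$ by Lemma~\ref{lem:frame}(i). By Sec.~\ref{sec:cost}, $D_t\le3$ unless an exceptional cluster is involved.

Moreover, $D_t>0$ requires that $x$ lie in a cluster of $\omega$ of size at least $K$. Here $x$ is either the agent at the chosen link or the owner of its site, reached along a link unoccupied in $\omega$. In the local limit, each alternative leads to an infinite cluster with probability at most $(2p_c-1)/p_c^2<0.08$ (Appendix A). For a large constant $L\le K$, fewer than a fraction $0.17$ of the choices therefore lead to a cluster of size at least $L$. One step changes the number of such choices by $O(L)$, so local convergence on a finite grid of times gives this bound whp at all steps.

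Together with Eq.~(\ref{eq:exc}), this shows that the conditional mean of $D_t$ is below $0.6$, provided that $N$, and $K_0$ in Theorem~\ref{th:indep}, are large. By Azuma's inequality, whp every interval of at least $\log^4N$ steps prescribes fewer moves than it has steps. The queue thus has length $O(\log^5N)$. Each link waiting to be dropped joins at most two clusters of the undelayed process. All sizes are therefore $O(N^{0.55}\log^5N)$, which proves Theorem~\ref{th:single}.

One move per step is optimal, since a process that moves no links is ordinary percolation.

\section{Discussion: Comparison with earlier explosive percolation models}
\label{sec:disc}

Reference~\cite{Cho3} obtained a bounded $m$ on one network and an extensive jump on another. Theorems~\ref{th:main} and~\ref{th:indep} establish both properties together, on the network where $m$ had been found to diverge. That divergence is therefore a feature of the particular rule. Theorem~\ref{th:single} adds a worst-case bound on the number of moved links.

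Several ingredients have precedents. A growing size limit appears in the model of Bohman, Frieze, and Wormald~\cite{BFW,CD}, and unwanted mergers are prevented in Refs.~\cite{SASN,LMP}. Those processes discard links, whereas ours gains one link in every step. The appearance of the link count $\ell$ in the jump reflects the known fact that breaking a sparse random graph into small pieces costs about as much as removing its cycles~\cite{JT}.

The tolerance $K$ is a number against which cluster sizes are compared, and it does not enlarge the set of link candidates. In Theorem~\ref{th:main}, the rule contains no reference to $p_c$, and the cutoff is not reached before $p_c$. The threshold is the point at which the frame percolates, so no other use of the same switches could postpone it.

Our results have limits. Each rule depends on either $N$ or $p$. The continuity theorem of Ref.~\cite{RW} permits both dependences, but we do not know whether a rule free of both can give a jump with bounded $m$. The queue in Sec.~\ref{sec:single} is shared among the nodes. Our threshold and jump are smaller than the values $0.623$ and $0.417$ reported in Refs.~\cite{Cho2,Cho3} for the rule with diverging $m$. Finally, all statements are asymptotic, and we have not studied finite-size corrections.

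\section*{Appendix A: Analytical solution for the frame}

We use the following result~\cite{HKV}. Consider a bipartite configuration model whose two degree distributions converge together with their means, and whose limits are not both concentrated on degree two. It converges locally in probability to the corresponding two-type branching process. It has a giant cluster exactly when the product $\lambda$ of the two mean excess degrees exceeds one. That cluster is unique, and its shares of the links and of the nodes of each degree converge to the corresponding survival probabilities.

For $\omega$, the probability $u$ that one end of a link reaches infinity without using that link satisfies $u=1-(1-pu)^2$. Thus $u=(2p-1)/p^2$ for $p>1/2$. The relations $G_0=1-(1-pu)^3$ and $\ell=(3p/2)[1-(1-u)^2]$ give Eq.~(\ref{eq:ord}).

We now prove Lemma~\ref{lem:frame}. Condition on which stubs are occupied in $\omega$ and on the matching of all unoccupied stubs. This determines which agents are split, while the occupied stubs remain uniformly matched. The frame is therefore a bipartite configuration model. A given link is unoccupied, is spare, and ends at an isolated site with limiting probability $\sigma=(1-p)^3/3$. The mean excess degree is $2p$ for sites and $2p-2p\sigma$ for agents, so
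\begin{equation}
\lambda=4p^2(1-\sigma).
\tag{A1}
\label{eq:lambda}
\end{equation}
This increases with $p$ and equals one at $p_c$. Part (ii) follows from the cited result.

For part (i), we explore a frame cluster as in Ref.~\cite{MR}. In each round, we match one unmatched stub of a discovered site, and then the other stubs of the agent that it reaches. The number of unmatched stubs at discovered sites has bounded increments. During the first $o(N)$ rounds, their conditional mean is $\lambda-1+o(1)$.

If $\lambda<1$, Azuma's inequality bounds the probability of lasting $s$ rounds by $Ce^{-cs}$. If $\lambda>1$, it gives the same bound for the probability of ending at round $s=O(N^{2/3})$. Small clusters therefore have exponential tails. A union bound gives $\max w=O(\log N)$. Local convergence and the tail bound show that $N^{-1}\sum w^3$ converges in probability to a finite constant. Taken over all frame clusters, both quantities are nondecreasing in time, which gives the statement about earlier steps.

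For part (iii), let $f$ be the generating function of the number of sites that descend from one site in two steps of the branching process. Put $\phi(y)=1-f(1-y)$. The probability $y_k$ of surviving $k$ such generations obeys $y_{k+1}=\phi(y_k)$ and decreases to a limit $y_\infty$ with $\phi'(y_\infty)\le1$. A site has two independent outgoing links. Thus $\phi'(1)=f'(0)=2\pi_0\pi_1\le1/2$, where $\pi_i$ is the probability that one link yields $i$ sites.

Since $\phi'$ is convex, $\phi'(y_\infty+z)\le1-z/2$. The difference $z_k=y_k-y_\infty$ therefore satisfies
\begin{equation}
z_{k+1}\le z_k-z_k^2/4,\qquad\text{so}\qquad z_k\le\frac{4}{k+4}.
\tag{A2}
\end{equation}
In the limit, the frame cluster of a node of any given degree is thus finite with radius at least $r$ with probability at most $C/r$, uniformly in $p$.

For each link unoccupied in $\omega$, the pair $(x,y)$ consists either of its two ends or of two nodes in the frame clusters of the two copies of the owner of its site. In the second case, $x$ is one copy and $y$ is adjacent to the other. Both the pair of ends and the pair of copies are fixed by our conditioning. The frame neighborhoods of two distinct nodes are asymptotically independent. Hence the fraction of choices for which both clusters are finite and have radius at least $r$ is asymptotically at most $C'/r^2$, with $C'$ independent of $p$. The exponential tails allow us to sum over $r$ before taking $N\to\infty$, and this proves (iii).

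\section*{Appendix B: Cycles and free stubs}

We first prove Lemma~\ref{lem:cycle}. The expected number of nodes on cycles with fewer than $K$ agents is $O(4^K)=o(N)$, which gives the second claim.

For fixed $\epsilon>0$, the expected number of sets of $s\le4N^{2/3}$ nodes that span at least $(1+\epsilon)s$ links is at most
\begin{equation}
\binom Ns 2^{3s}\Big(\frac{s}{n-s}\Big)^{(1+\epsilon)s}\le\big[C(s/N)^\epsilon\big]^s .
\tag{B1}
\end{equation}
The sum over $s$ tends to zero. Whp, every cluster with $s\le4N^{2/3}$ nodes thus has cycle rank at most $\epsilon s+1$. For fixed $L$, at most $n/L+o(N)$ clusters contain a cycle, by the second claim. The total rank is at most $\epsilon N+n/L+o(N)$, and $\epsilon$ and $L$ are arbitrary.

To prove Lemma~\ref{lem:free}, let $S$ be the set of agents that have a free stub at $p$. They also have one at every earlier step. In $\omega$ at $p$, split those agents of $S$ that have two links. As in Appendix A, the result is a configuration model. It obeys Eq.~(\ref{eq:lambda}) with $\sigma$ replaced by $2(1-p)/3$, and so it is subcritical for $p<p_1$.

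Let $\chi<\infty$ bound the limiting mean cluster size of an agent in this graph, and put $L=\lceil4\chi/\eta\rceil$. By local convergence and Markov's inequality, whp at most $\eta n/2$ agents outside $S$ lie in its clusters of size above $L$.

Now take a union of $c$ clusters at any step up to $p$. Suppose that it has at least $\eta n$ agents, of which $h$ belong to $S$. Each of these $h$ agents has at most two links, so deleting them leaves at most $c+h$ connected pieces. Apart from hosts, each piece lies within one cluster of the split graph. Therefore $\eta n/2\le h+L(c+h)$, which gives
\begin{equation}
h\ge\frac{\eta n}{2(L+1)}-c\ge\frac{\eta^2n}{8\chi+4}-c .
\tag{B2}
\end{equation}
This proves the lemma with $a=1/(8\chi+4)$.

\end{document}
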